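\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\ind}[1]{1\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\title{Limit and consistency of the MLE for interval censored survival times with missing or discretized continuous marks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent ABSTRACT. Maathuis and Wellner gave an implicit criterion for consistency of the nonparametric maximum likelihood estimator (MLE) of the joint distribution of an interval censored survival time and a continuous mark. They left open the case in which marks can be missing. We find the almost sure limit of the MLE in that case, and give explicit necessary and sufficient conditions for consistency. The conjectured inconsistency holds whenever the last observation time has a continuous distribution, but it fails for designs with a common final visit. We also solve the original criterion for any number of observation times. Finally, we show that the MLE based on discretized marks is consistent if the number of occupied bins is $o(n)$, and that this condition is necessary for a class of designs that includes continuous current status censoring.

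\section{Introduction}\label{sec:intro}

A survival time $X$ is often accompanied by a mark $Y$ that can be measured only after the event has occurred. Huang and Louis (1998) estimated the distribution of $(X,Y)$ under right censoring. In the HIV vaccine trial studied by Hudgens, Maathuis and Gilbert (2007, henceforth HMG), $X$ is the time of infection and $Y$ is a genetic distance between two viruses. There, infection is detected only at follow-up visits, the number of visits varies, and the mark of an infected participant may be unavailable.

The following model has all these features. Let $(X,Y)\in(0,\infty)\times\R$ have distribution $F_0$, with marginals $F_{0X}$ and $F_{0Y}$. The observation times $\mathbf T=(T_1,\dots,T_K)$ satisfy $0<T_1<\dots<T_K$, where $K\ge1$ may be random and $\kappa=EK<\infty$. With $T_0=0$ and $T_{K+1}=\infty$, they divide $(0,\infty)$ into the \emph{cells} $(T_{j-1},T_j]$. Let $I=(L,R]$ be the cell containing $X$. A Bernoulli variable $\xi$ with success probability $q=1-p>0$ decides whether the mark of a detected event is recorded. We assume that $(X,Y)$, $\mathbf T$ and $\xi$ are independent. The data are $n$ independent copies of $(\mathbf T,I,\eta,\eta Y)$, where $\eta=\xi\ind{R<\infty}$. Each observation locates $(X,Y)$ in the set
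\begin{equation}\label{eq:A}
A=I\times\{Y\}\quad\text{if }\eta=1,\qquad A=I\times\R\quad\text{if }\eta=0.
\end{equation}
An MLE $\hat F_n$ is any distribution that maximizes $\prod_{i=1}^nF(A_i)$. It exists, but need not be unique. A \emph{version} of the MLE is a rule that selects one maximizer for each sample.

Maathuis and Wellner (2008, henceforth MW) treated fixed $K$, continuous $Y$ and $p=0$. They derived a product-limit formula for one version. Their Theorem 1 states that this version is consistent if and only if two cumulative hazard functions coincide. The unknown $F_0$ enters both sides of this equation, and they showed that it has no solution when $K=1$ and all distributions are continuous. HMG extended the inconsistency result to random $K$.

Two further questions were raised by MW. The first concerns $p>0$, where the product-limit formula is lost. Their Section 6 lists consistency in this case as an open problem and conjectures inconsistency, in agreement with simulations in HMG. The second concerns the repair used in both papers, which groups the marks into a fixed number of bins. Their Section 4 suggests letting this number grow with $n$. Groeneboom, Jongbloed and Witte (2012a,b) record that consistency of the resulting estimator was not known.

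We address all three points. For every $p\in[0,1)$ we identify the limit of the MLE by a variational problem. Under a support condition, we then show that for $p>0$ the marginal distribution is estimated consistently if and only if, almost surely, no subject's follow-up ends between another subject's event and its detection. We give the additional condition needed for the joint distribution. We solve the equation of MW for every $K$. For discretized marks, we prove consistency whenever the number of occupied bins is $o(n)$, and we prove a matching converse.

Inconsistency caused by line segments among the sets \eqref{eq:A} also occurs for bivariate right censored data. Van der Laan (1996) repaired it there by binning, with a bin width that decreases slowly enough. A fixed number of bins leads to the competing risks model, for which see Groeneboom, Maathuis and Wellner (2008). For $K=1$, $p=0$ and smooth $F_0$, consistent alternatives to the MLE have been obtained by kernel smoothing and smoothed likelihood (Groeneboom, Jongbloed and Witte, 2012a,b), and by Bayesian methods (Jongbloed, van der Meulen and Pang, 2022). These papers do not treat the MLE with missing marks or with a growing number of bins.

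Section~\ref{sec:limit} derives the limit of the MLE, and Section~\ref{sec:cons} gives the conditions for consistency. Section~\ref{sec:bins} treats discretized marks. Examples and remaining questions follow in Sections~\ref{sec:ex} and~\ref{sec:disc}. The technical lemmas and the longer proofs are in the Appendix.

\section{Variational formula for the limit of the MLE}\label{sec:limit}

\subsection{Notation and an optimality inequality}

We identify distribution functions with measures and write $\Pn$ for the empirical measure. An estimator that appears inside an expectation is held fixed. Put
\[
\bar G(x)=P(T_K\ge x),\qquad w(x)=q\bar G(x)=P(\eta=1\mid X=x),\qquad \Theta=\{x>0:\bar G(x)>0\}.
\]
The set $\Theta$ is an interval that almost surely contains $T_1,\dots,T_K$. For measurable $\phi\ge0$,
\begin{equation}\label{eq:ipw}
E[\eta\phi(X)/w(X)]=\int_\Theta\phi\,dF_{0X}.
\end{equation}
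Let $\gamma(B)$ be the expected number of observation times in $B$. Let $\nu(\mathcal J)$ be the expected number of cells that belong to a collection $\mathcal J$ of intervals. Write $\nu_1$ for $q$ times the restriction of $\nu$ to bounded cells, and $\nu_0=\nu-\nu_1$. Then, for $e=0,1$,
\begin{equation}\label{eq:nu}
P(I\in dJ,\eta=e)=F_{0X}(J)\,\nu_e(dJ),\qquad \nu_0\{J:x\in J\}=1-w(x).
\end{equation}

The data carry information on $F_0(t,\cdot)$ only at observation times. We therefore use the distances
\[
d_X(F,F_0)=E\max_{j\le K}|F_X(T_j)-F_{0X}(T_j)|,\qquad
d(F,F_0)=E\max_{j\le K}\sup_y|F(T_j,y)-F_0(T_j,y)|.
\]
Clearly $d_X\le d$. Since $\kappa<\infty$, convergence in $d_X$ is equivalent to convergence of $F_X(t)$ in $\gamma$-measure, the notion used by Schick and Yu (2000). Likewise, $d\to0$ if and only if $\sup_y|F(t,y)-F_0(t,y)|\to0$ in $\gamma$-measure. We call $\hat F_n$, or its marginal $\hat F_{Xn}$, \emph{consistent} if $d$, or $d_X$, tends to zero in probability.

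Differentiating the log likelihood from $\hat F_n$ towards a point mass gives the standard inequality (see Gentleman and Geyer, 1994)
\begin{equation}\label{eq:opt}
\frac1n\sum_{i=1}^n\frac{\ind{(x,y)\in A_i}}{\hat F_n(A_i)}\le1\qquad\text{for all }(x,y).
\end{equation}
Let $\hat h_n(x)=\Pn[(1-\eta)\ind{x\in I}/\hat F_{Xn}(I)]$. Dropping nonnegative terms from \eqref{eq:opt} shows that
\begin{equation}\label{eq:price}
\hat h_n\le1,\qquad \frac1{n\hat F_n(A_i)}\le\inf_{x\in I_i}\{1-\hat h_n(x)\}\quad\text{if }\eta_i=1.
\end{equation}
These inequalities will take the place of the product-limit formula.

\subsection{The limit}

Let $\cM$ be the set of nondecreasing functions $M:[0,\infty]\to[0,1]$ with $M(0)=0$ and $M(\infty)=1$. We do not require right continuity, and we write $M(J)=M(r)-M(l)$ for $J=(l,r]$. For $\eps\ge0$, with $0/0=0$, define
\[
h_{M,\eps}(x)=E\frac{(1-\eta)\ind{x\in I}}{M(I)+\eps},\qquad
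v_{M,\eps}(J)=\inf_{x\in J}\{1+\eps-h_{M,\eps}(x)\}.
\]
The index $\eps$ is omitted when it is zero. As $\eps\downarrow0$, we have $h_{M,\eps}\uparrow h_M$ and $v_{M,\eps}\downarrow v_M$. For $\eps>0$ the function $h_{M,\eps}$ is left continuous, so the infimum can be taken over the rationals and is measurable in $J$. Finally, put
\[
\cC=\{M\in\cM:h_M\le1\},\qquad \Psi(M)=E[(1-\eta)\log M(I)]-E[\eta\log v_M(I)].
\]
Lemma~\ref{lem:min} shows that $\Psi$ is well defined on $\cC$, with values in $(-\infty,\infty]$.

\begin{theorem}\label{th:limit}
Let $F_{0Y}$ be continuous and $p\in[0,1)$. Then $\Psi$ has a minimizer $M_\infty$ over $\cC$, and every minimizer $M$ satisfies $M(I)=M_\infty(I)$ almost surely on $\{\eta=0\}$. With probability one, every sequence of MLEs satisfies
\[
E\big[(1-\eta)\,|\hat F_{Xn}(I)-M_\infty(I)|\big]\to0.
\]
\end{theorem}

\begin{proof}
Work on the event $\Omega_0$ of Lemma~\ref{lem:gc}. By Helly's theorem, every subsequence of $\hat F_{Xn}$ has a further subsequence that converges at every point to some $M\in\cM$. Lemmas~\ref{lem:mass}--\ref{lem:min} show that $M$ minimizes $\Psi$ over $\cC$ and that the minimizer is unique in the stated sense. Dominated convergence completes the proof.
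\end{proof}

For $p>0$ the factor $1-\eta$ can be omitted, since $P(\eta=0\mid I)\ge p$. For $p=0$ the theorem gives the limit at the last observation time. The functional $\Psi$ is analogous to the dual of the convex program of Eisenberg and Gale (1959): $1-h_M$ acts as a price of probability mass, and each recorded mark buys at the lowest price in its cell. Liao, Gao and Kroer (2022) use that dual to study sampled markets. We need no results from that literature.

\section{Consistency and inconsistency of the MLE}\label{sec:cons}

Theorem~\ref{th:main} below decides when the limit is correct, and Corollary~\ref{cor:cont} shows that usually it is not. Theorem~\ref{th:mw} then returns to the setting of MW. Except in Theorem~\ref{th:mw}, we assume
\begin{itemize}
\item[(S)] the support of $X$ is an interval, and $F_{0X}(T_K)<1$ almost surely.
\end{itemize}
Under (S), an interval $(s,t]$ with $s<t$ has positive probability whenever $t\in\Theta$ and $F_{0X}(t)>0$. Write $h_0$, $v_0$ and $v_{0,\eps}$ for the functions that belong to $M=F_{0X}$. By \eqref{eq:nu},
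\[
h_0(x)=\nu_0\{J:x\in J,\ F_{0X}(J)>0\}\le1-w(x).
\]
Equality holds if $x\in\Theta$ and $F_{0X}(x)>0$, hence almost surely at $x=R$ when $R<\infty$. Since $w$ is nonincreasing, we obtain
\begin{equation}\label{eq:v0}
F_{0X}\in\cC,\qquad v_0(I)=w(R)\quad\text{almost surely on }\{\eta=1\}.
\end{equation}

Let $\mathbf T'$ be an independent copy of $\mathbf T$, with last time $T'_{K'}$. Let $I'=(L',R']$ be the cell of $\mathbf T'$ that contains the same $X$. Put $g_y(J)=P(Y\le y\mid X\in J)$. Our two conditions are
\begin{itemize}
\item[(A)] $P(X\le T'_{K'}<R<\infty)=0$;
\item[(B)] for every $y$, $g_y(I)=g_y(I')$ almost surely on $\{R<\infty,\ R'<\infty\}$.
\end{itemize}
Condition (A) is equivalent to $w(R)=w(X)$ almost surely on $\{\eta=1\}$. Condition (B) says that the mark has the same conditional law whichever schedule is used to locate the event.

For the joint distribution we must say which versions are meant. If $\eta_i=1$, the restriction of $\hat F_n$ to $A_i$ has the form $\hat F_n(A_i)\,\rho_{ni}\otimes\delta_{Y_i}$, where $\rho_{ni}$ is a distribution on $I_i$. Call a version \emph{label-invariant} if the $\rho_{ni}$ are measurable functions of $(\mathbf T_j,I_j,\eta_j)_{j\le n}$ alone. Such versions exist, because distinct marks enter the likelihood only as labels. The version studied by MW is one of them.

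\begin{theorem}\label{th:main}
Let $F_{0Y}$ be continuous, let $p\in[0,1)$, and assume (S).
\begin{enumerate}
\item[(i)] $F_{0X}$ minimizes $\Psi$ over $\cC$ if and only if (A) holds.
\item[(ii)] If (A) fails, then with probability one every sequence of MLEs has $\liminf_n d_X(\hat F_n,F_0)>0$. If (A) holds and $p>0$, then with probability one every sequence of MLEs has $d_X(\hat F_n,F_0)\to0$.
\item[(iii)] Let $\hat F_n$ be label-invariant. If (B) fails, then $\liminf_n d(\hat F_n,F_0)>0$ almost surely. If (B) holds and $d_X(\hat F_n,F_0)\to0$ almost surely, then $d(\hat F_n,F_0)\to0$ almost surely.
\end{enumerate}
Thus, for $p>0$, the marginal of any version is consistent if and only if (A) holds. A label-invariant version is consistent for $F_0$ if and only if (A) and (B) hold.
\end{theorem}

\begin{proof}
(i) Assume (A). By \eqref{eq:ipw} and \eqref{eq:v0}, $E[\eta/v_0(I)]\le1$, and for $M'\in\cC$,
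\[
E\frac{\eta\,v_{M'}(I)}{v_0(I)}\le E\frac{\eta\{1-h_{M'}(X)\}}{w(X)}\le\int(1-h_{M'})\,dF_{0X}=1-E\frac{(1-\eta)F_{0X}(I)}{M'(I)}.
\]
So $F_{0X}$ is a minimizer by Lemma~\ref{lem:min}.

Conversely, let $F_{0X}$ be a minimizer, and let $M$ be a pointwise limit of marginal MLEs on $\Omega_0$. By Theorem~\ref{th:limit}, $M(I)=F_{0X}(I)$ almost surely on $\{\eta=0\}$. Hence $v_M=v_0$. Also $M(T_K)=F_{0X}(T_K)$ almost surely, since the last cell has positive probability. We can therefore choose $t_m$ with $M(t_m)=F_{0X}(t_m)$ and $(0,t_m]\uparrow\Theta$. Inequality \eqref{eq:mass} of Lemma~\ref{lem:ineq} at $t=t_m$ gives, in the limit,
\[
E[\eta/w(R)]\le F_{0X}(\Theta)=E[\eta/w(X)].
\]
As $w(R)\le w(X)$, this forces (A).

(ii) Suppose that $d_X\to0$ along a subsequence, on $\Omega_0$. By Theorem~\ref{th:limit}, $F_{0X}(I)=M_\infty(I)$ almost surely on $\{\eta=0\}$. Then $\Psi(F_{0X})=\Psi(M_\infty)$, and (A) follows from (i).

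Now let (A) hold and $p>0$. Every pointwise limit $M$ satisfies $M(I)=F_{0X}(I)$ almost surely. So for almost every schedule, $M$ and $F_{0X}$ agree on the cells of positive $F_{0X}$-probability. These cells have total mass one, so the two agree on all cells, and hence at all $T_j$. Dominated convergence gives $d_X\to0$.

Part (iii) is proved in the Appendix.
\end{proof}

The next result confirms the conjecture of MW for all designs with a continuous last observation time. Example~\ref{ex:common} shows that the conjecture does not hold for every design.

\begin{corollary}\label{cor:cont}
Let $F_{0Y}$ be continuous and assume (S). Suppose that the distribution of $T_K$, restricted to $\{t:F_{0X}(t)>0\}$, is not purely atomic. Then for every $p\in[0,1)$, every version of the MLE is inconsistent, even for $F_{0X}$.
\end{corollary}

\begin{proof}
Let $a$ be the left endpoint of the support of $X$. Only countably many support points of $T_K$ have a gap to their left. So with positive probability, $T_K$ takes a value $t>a$ such that $P(t-\delta<T'_{K'}<t)>0$ for all $\delta>0$. Given such a schedule, $T'_{K'}\in(\max(a,T_{K-1}),T_K)$ has positive probability. Given this too, $X\in(T_{K-1},T'_{K'}]$ has positive probability by (S). Hence (A) fails.
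\end{proof}

Now let $K$ be fixed, $p=0$ and $F_{0Y}$ continuous. MW study the version $\hat F_n^\ell$ that puts its mass as far to the right as possible, so that $\rho_{ni}=\delta_{R_i}$. Put
\[
U=\min(R,T_K),\qquad H(x)=P(U\le x),\qquad V(x,y)=P(R\le x,Y\le y),
\]
and fix $\tau$ with $H(\tau)<1$. Their Theorem 1 states that $\hat F^\ell_n$ is pointwise consistent on $(0,\tau]\times\R$ if and only if
\begin{equation}\label{eq:mw}
\frac{V(ds,y)}{1-H(s-)}=\frac{F_0(ds,y)}{1-F_{0X}(s-)}\quad\text{as measures on }(0,\tau],
\end{equation}
for all $y\in\R$. It also states that $\hat F^\ell_{Xn}$ is pointwise consistent on $(0,\tau]$ if and only if \eqref{eq:mw} holds for $y=\infty$.

\begin{theorem}\label{th:mw}
Each of these two conditions is equivalent to
\begin{equation}\label{eq:exact}
P(X\le\tau,\ X<R<\infty)=0.
\end{equation}
In particular, if $F_{0X}$ is continuous and $F_{0X}(\tau)>0$, then $\hat F^\ell_{Xn}$ is inconsistent on $(0,\tau]$ for every $K$ and every distribution of $\mathbf T$.
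\end{theorem}

\begin{proof}
Let $b(s)=P(X<s\le R<\infty)$ and $\Lambda(ds)=F_{0X}(ds)/\{1-F_{0X}(s-)\}$. Splitting the event $\{U\ge s\}$ according to whether $X\ge s$ gives
\[
1-H(s-)=\{1-F_{0X}(s-)\}\bar G(s)+b(s).
\]
So \eqref{eq:mw} for $y=\infty$ reads $V(ds,\infty)=\bar G(s)F_{0X}(ds)+b(s)\Lambda(ds)$. Integrating over $(0,x]$, for $x\le\tau$, yields
\[
P(R\le x)=P(X\le x,\ R<\infty)+\int_{(0,x]}b\,d\Lambda .
\]
Thus $P(X\le x<R<\infty)=-\int_{(0,x]}b\,d\Lambda\le0$. Taking rational $x$ and $x=\tau$ gives \eqref{eq:exact}.

Conversely, under \eqref{eq:exact} we have $b=0$ and $V(ds,y)=\bar G(s)F_0(ds,y)$ on $(0,\tau]$. Since $\bar G(\tau)\ge1-H(\tau)>0$, equation \eqref{eq:mw} holds for all $y\le\infty$. Its validity for all finite $y$ implies the case $y=\infty$, so both conditions are equivalent to \eqref{eq:exact}.

If $F_{0X}$ is continuous, then $P(X=R)=0$, and the probability in \eqref{eq:exact} is at least $\bar G(\tau)F_{0X}(\tau)$.
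\end{proof}

\section{Repaired MLE with a growing number of bins}\label{sec:bins}

In this section $F_{0Y}$ is arbitrary. For each $n$, fix a partition of $\R$ into intervals, called \emph{bins}, and let $B_n(y)$ be the bin containing $y$. Single points are allowed as bins, so exact marks are included. A \emph{repaired MLE} $\tilde F_n$ maximizes $\prod_i F(A_i)$ with $A=I\times B_n(Y)$ when $\eta=1$. It again satisfies \eqref{eq:opt} and \eqref{eq:price}. Define
\[
\pi_n(y)=P\{\eta=1,\ Y\in B_n(y)\},\qquad N_n=E\big[\eta\min\{n,1/\pi_n(Y)\}\big].
\]
The expected number of bins that contain a recorded mark lies between $(1-e^{-1})N_n$ and $N_n$. Let $\omega_n$ be the supremum of $F_{0Y}(B)$ over bins $B$ with more than one point, or zero if there are none. The converse below involves the function
\[
\Xi(x)=E\big[\ind{R<\infty}/\bar G(R)\bigm|X=x\big].
\]

\begin{theorem}\label{th:bins}
Let $p\in[0,1)$.
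\begin{enumerate}
\item[(i)] There is a constant $C$, depending only on $\kappa$ and $q$, such that with probability one, for all large $n$, every repaired MLE satisfies
\[
d_X(\tilde F_n,F_0)\le C\Big(\frac{N_n+1}n\Big)^{1/4},\qquad
d(\tilde F_n,F_0)\le C\Big(\frac{N_n+1}n\Big)^{1/4}+\omega_n.
\]
\item[(ii)] Assume (S), and assume either
\begin{enumerate}
\item[(a)] $\Xi(x)=\infty$ for $F_{0X}$-almost all $x\in\Theta$, or
\item[(b)] $E\,\Xi(X)=\infty$ and $\sup_{n,y}N_n\pi_n(y)<\infty$.
\end{enumerate}
If $N_n/n$ is bounded away from zero along a subsequence, then with probability one every sequence of repaired MLEs has $\liminf d_X(\tilde F_n,F_0)>0$ along that subsequence.
\end{enumerate}
Under the assumptions of (ii), $\tilde F_{Xn}$ is therefore consistent if and only if $N_n=o(n)$.
\end{theorem}

The proof is in the Appendix. Part (i) requires neither smoothness nor (S). If all bins have width at least $\delta_n$, then for every $m>0$,
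\begin{equation}\label{eq:width}
N_n\le 2m/\delta_n+2+nP(|Y|>m).
\end{equation}
So the condition $n\delta_n\to\infty$ suggested by MW gives $N_n=o(n)$ for every $F_0$.

To check the assumptions of (ii), suppose that $T_K$ has no atom at the right endpoint of $\Theta$. Then $E[\ind{T_K\ge t}/\bar G(T_K)]\ge1$ for all $t\in\Theta$, although $P(T_K\ge t)$ can be made arbitrarily small. Hence these expectations are infinite. For $K=1$ they equal $\Xi(t)$, so (a) holds. In general,
\[
\Xi(x)\ge E[\ind{T_{K-1}<x\le T_K}/\bar G(T_K)].
\]
Thus (a) also holds if, for each $x\in\Theta$, the probability $P(T_{K-1}<x\mid T_K=t)$ is bounded away from zero in $t$. This covers the order statistics of a uniform sample on $(0,\theta)$. Similarly, $E\,\Xi(X)=\infty$ if $E[F_{0X}((T_{K-1},T_K])\mid T_K]$ is bounded away from zero.

\begin{corollary}\label{cor:bins}
Assume (S), condition (a) of Theorem~\ref{th:bins}, and $P(X\le T_K)>0$.
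\begin{enumerate}
\item[(i)] With $m_n\to\infty$ bins of equal $F_{0Y}$-probability, $\tilde F_n$ is consistent if and only if $m_n/n\to0$. Here (a) can be weakened to $E\,\Xi(X)=\infty$.
\item[(ii)] If $Y$ has a bounded density and the bins have common width $\delta_n\to0$, then $\tilde F_n$ is consistent if and only if $n\delta_n\to\infty$.
\item[(iii)] With exact marks, the MLE is consistent if and only if the distribution of $Y$ given $\eta=1$ is purely atomic.
\end{enumerate}
\end{corollary}

\begin{proof}
In all three cases $\omega_n\to0$. In (i), $\pi_n\le1/m_n$ and $P(\eta=1)\min(n,m_n)\le N_n\le m_n$. In (ii), use \eqref{eq:width} for sufficiency and $\sup_y\pi_n(y)=O(\delta_n)$ for necessity. In (iii), $\pi_n=\pi$ does not depend on $n$, and $N_n/n\to P\{\eta=1,\pi(Y)=0\}$.
\end{proof}

\section{Examples}\label{sec:ex}

We first apply the results to the designs that MW simulated with $p=0$, and then give a design in which missing marks change the answer. Condition (S) holds in each case, and $F_{0Y}$ is continuous.

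\begin{example}
Let $X\sim\mathrm{Unif}(0,1)$ and $K=1$, with $T_1\sim\mathrm{Unif}(0,\theta)$ for some $\theta\le1$. This covers Examples 1 and 2 of MW. By Corollary~\ref{cor:cont}, the MLE is inconsistent for every $p$. Since $\Xi(x)=\int_x^\theta(\theta-t)^{-1}dt=\infty$, the repaired marginal is consistent exactly when $N_n=o(n)$.
\end{example}

\begin{example}
Let $X\sim\mathrm{Unif}(0,2)$, and let $T_1\sim\mathrm{Unif}(0,1)$ and $T_2\sim\mathrm{Unif}(1,2)$ be independent, as in Example 3 of MW. Here $P(T_1<x\mid T_2)=\min(x,1)$, so $\Xi=\infty$ on $\Theta$. The conclusions are those of the previous example.
\end{example}

\begin{example}\label{ex:discrete}
In Example 4 of MW, $X$ has support $[0,1]$, and the possible schedules are $(0.25,0.5)$, $(0.25,0.75)$ and $(0.5,0.75)$. The first ends inside a bounded cell of the second. So (A) fails, and the MLE is inconsistent for every $p$.
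\end{example}

\begin{example}\label{ex:common}
Let $X\sim\mathrm{Unif}(0,2)$, $T_1\sim\mathrm{Unif}(0,1)$ and $T_2=1$. Condition (A) holds, as it does whenever all subjects have the same final visit. If $p=0$, then $\hat F^\ell_{Xn}$ is the empirical distribution function of $R$ on $(0,1)$. It converges there to $x^2/4$, whereas $F_{0X}(x)=x/2$. If $p>0$, Theorem~\ref{th:main} and monotonicity show that every version of $\hat F_{Xn}$ converges to $x/2$, uniformly on $[0,1]$. Losing a positive fraction of the marks thus removes the asymptotic bias of the marginal.

Any two cells $(0,t]$ and $(0,t']$ overlap, so (B) holds if and only if $X$ and $Y$ are independent given $X\le1$. For $p>0$, this is the exact condition for a label-invariant version to be consistent for $F_0$.
\end{example}

\section{Discussion}\label{sec:disc}

The results for missing marks have a common explanation. If the marginal MLE is close to the truth, then a mark that is alone in its bin receives mass of about $1/\{nw(R)\}$ or more. The correct inverse probability weight is $1/\{nw(X)\}$. Condition (A) says that these weights agree. When it fails, the recorded marks require more mass than a consistent estimator can give them. Under the assumptions of Theorem~\ref{th:bins}(ii), a positive fraction of isolated marks is enough to produce the same conflict.

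Some questions remain. We do not claim that the exponent $1/4$ in Theorem~\ref{th:bins}(i) is optimal. Part (ii) of that theorem does not cover designs with bounded $\Xi$, such as Example~\ref{ex:discrete}. Some condition on the design is needed there: if all subjects share one schedule and $p=0$, the marginal MLE at the observation times is the empirical distribution function, whatever the bins. Finally, when (A) holds, our conclusions on the joint distribution concern label-invariant versions. They say nothing about versions that use the values of the marks to choose among maximizers.

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Eisenberg, E. and Gale, D. (1959). Consensus of subjective probabilities: the pari-mutuel method. \emph{Ann. Math. Statist.} 30, 165--168.
\item Gentleman, R. and Geyer, C.J. (1994). Maximum likelihood for interval censored data: consistency and computation. \emph{Biometrika} 81, 618--623.
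\item Groeneboom, P., Jongbloed, G. and Witte, B.I. (2012a). Smooth plug-in inverse estimators in the current status continuous mark model. \emph{Scand. J. Statist.} 39, 15--33.
\item Groeneboom, P., Jongbloed, G. and Witte, B.I. (2012b). A maximum smoothed likelihood estimator in the current status continuous mark model. \emph{J. Nonparametr. Stat.} 24; arXiv:1109.1172.
\item Groeneboom, P., Maathuis, M.H. and Wellner, J.A. (2008). Current status data with competing risks: consistency and rates of convergence of the MLE. \emph{Ann. Statist.} 36, 1031--1063.
\item Huang, Y. and Louis, T.A. (1998). Nonparametric estimation of the joint distribution of survival time and mark variables. \emph{Biometrika} 85, 785--798.
\item Hudgens, M.G., Maathuis, M.H. and Gilbert, P.B. (2007). Nonparametric estimation of the joint distribution of a survival time subject to interval censoring and a continuous mark variable. \emph{Biometrics} 63, 372--380.
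\item Jongbloed, G., van der Meulen, F. and Pang, L. (2022). Bayesian nonparametric estimation in the current status continuous mark model. \emph{Scand. J. Statist.} 49; arXiv:1911.10387.
\item Liao, L., Gao, Y. and Kroer, C. (2022). Statistical inference for Fisher market equilibrium. arXiv:2209.15422.
\item Maathuis, M.H. and Wellner, J.A. (2008). Inconsistency of the MLE for the joint distribution of interval censored survival times and continuous marks. \emph{Scand. J. Statist.} 35, 83--103; arXiv:math/0509084.
\item Pfanzagl, J. (1988). Consistency of maximum likelihood estimators for certain nonparametric families, in particular: mixtures. \emph{J. Statist. Plann. Inference} 19, 137--158.
\item Schick, A. and Yu, Q. (2000). Consistency of the GMLE with mixed case interval-censored data. \emph{Scand. J. Statist.} 27, 45--55.
\item van de Geer, S. (1993). Hellinger-consistency of certain nonparametric maximum likelihood estimators. \emph{Ann. Statist.} 21, 14--44.
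\item van der Laan, M.J. (1996). Efficient estimation in the bivariate censoring model and repairing NPMLE. \emph{Ann. Statist.} 24, 596--627.
\item van der Vaart, A.W. and Wellner, J.A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.
\end{list}

\section{Appendix}

Lemma~\ref{lem:gc} provides the uniform laws of large numbers that we need. Lemma~\ref{lem:mass} bounds the mass given to a recorded mark. Lemmas~\ref{lem:ineq} and~\ref{lem:min} identify the limit points of the MLE, and Lemma~\ref{lem:tv} describes the MLE when its marginal is consistent. We then prove Theorems~\ref{th:main}(iii) and~\ref{th:bins}.

We use two results from van der Vaart and Wellner (1996). By their Theorem 2.4.1, a class with finite $L_1(P)$ bracketing numbers is Glivenko--Cantelli. By their Theorem 2.7.5, there is a universal $C_0$ such that, for every probability measure $Q$ and every $\delta>0$, the nondecreasing functions with values in $[0,1]$ can be covered by $\exp(C_0/\delta)$ brackets of $L_1(Q)$-size $\delta$. We also use the elementary bound
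\begin{equation}\label{eq:lip}
\sup_x|h_{M,\eps}(x)-h_{M',\eps}(x)|\le\eps^{-2}E|M(I)-M'(I)|.
\end{equation}
From here on, $\eps$ is a positive rational number.

\begin{lemma}\label{lem:gc}
There is an event $\Omega_0$ of probability one on which, for every $\eps$, $(\Pn-P)f\to0$ uniformly over the functions
\[
\frac{(1-\eta)\ind{x\in I}}{M(I)+\eps}\quad(M\in\cM,\ x>0),\qquad
\frac{\eta\ind{R\le t}}{v_{M,\eps}(I)},\quad \frac{\eta\,v_{M',\eps}(I)}{v_{M,\eps}(I)}\quad(M,M'\in\cC,\ t\le\infty).
\]
If $F_{0Y}$ is continuous, we may assume that the recorded marks are distinct on $\Omega_0$.
\end{lemma}

\begin{proof}
Take brackets for $\cM$ with respect to the average of the laws of $L$ and $R$. They give finitely many $L_1(P)$ brackets of any prescribed size for the functions $M(I)$. These functions include $\ind{x\in I}$. The map $(a,b)\mapsto a/(b+\eps)$ is Lipschitz on $[0,1]^2$ and monotone in each argument, so the first class has finite bracketing numbers.

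By \eqref{eq:lip}, the functions $v_{M,\eps}$, $M\in\cC$, form a totally bounded set in the supremum norm. They take values in $[\eps,1+\eps]$. Together with brackets for $\ind{R\le t}$, this gives finite bracketing numbers for the other two classes.
\end{proof}

\begin{lemma}\label{lem:mass}
On $\Omega_0$, let $\hat F_n$ be MLEs or repaired MLEs such that $\hat F_{Xn}\to M$ pointwise along a subsequence. Then $M\in\cC$. For every $\eps$ and all large $n$ in the subsequence,
\[
\hat F_n(A_i)\ge\frac1{n\,v_{M,\eps}(I_i)}\qquad\text{for all $i\le n$ with }\eta_i=1.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gc}, \eqref{eq:lip} and dominated convergence,
\[
\hat h_n(x)\ge\Pn\frac{(1-\eta)\ind{x\in I}}{\hat F_{Xn}(I)+\eps}=h_{M,\eps}(x)+o(1),
\]
uniformly in $x$. Since $\hat h_n\le1$, we get $h_{M,\eps}\le1$, and letting $\eps\downarrow0$ gives $M\in\cC$. For large $n$ we also have $1-\hat h_n\le1+\eps-h_{M,\eps}$. Now apply \eqref{eq:price}.
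\end{proof}

\begin{lemma}\label{lem:ineq}
Let $F_{0Y}$ be continuous, and let $M$ be as in Lemma~\ref{lem:mass}, for exact marks. Then for all $t\le\infty$ and $M'\in\cC$,
\begin{gather}
E[\eta\ind{R\le t}/v_M(I)]\le M(t),\label{eq:mass}\\
E\Big[(1-\eta)\frac{M(I)}{M'(I)}+\eta\frac{v_{M'}(I)}{v_M(I)}\Big]\le1.\label{eq:vi}
\end{gather}
\end{lemma}

\begin{proof}
The sets $A_i$ with $\eta_i=1$ are disjoint. So Lemma~\ref{lem:mass} gives $\hat F_{Xn}(t)\ge\Pn[\eta\ind{R\le t}/v_{M,\eps}(I)]$ for large $n$. Let $n\to\infty$ and then $\eps\downarrow0$ to obtain \eqref{eq:mass}.

The function $1+\eps-h_{M',\eps}$ is nonnegative, and is at least $v_{M',\eps}(I_i)$ on $I_i$. Hence, for large $n$,
\[
1+\eps-E\frac{(1-\eta)\hat F_{Xn}(I)}{M'(I)+\eps}=\int(1+\eps-h_{M',\eps})\,d\hat F_{Xn}\ge\Pn\frac{\eta\,v_{M',\eps}(I)}{v_{M,\eps}(I)}.
\]
Let $n\to\infty$, use $v_{M',\eps}\ge v_{M'}$, and let $\eps\downarrow0$. Monotone convergence gives \eqref{eq:vi}.
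\end{proof}

\begin{lemma}\label{lem:min}
The functional $\Psi$ maps $\cC$ into $(-\infty,\infty]$. Suppose that $M\in\cC$ satisfies $E[\eta/v_M(I)]<\infty$, and that \eqref{eq:vi} holds for all $M'\in\cC$. Then $M$ minimizes $\Psi$, and every minimizer $M'$ has $M'(I)=M(I)$ almost surely on $\{\eta=0\}$.
\end{lemma}

\begin{proof}
For any $M\in\cC$ we have $E[(1-\eta)F_{0X}(I)/M(I)]=\int h_M\,dF_{0X}\le1$. Also $E[-\log F_{0X}(I)]\le E\log(K+1)<\infty$, because a distribution on $K+1$ points has entropy at most $\log(K+1)$. Since
\[
0\le-\log M(I)\le-\log F_{0X}(I)+F_{0X}(I)/M(I),
\]
the first term of $\Psi$ is finite. The term $-E[\eta\log v_M(I)]$ lies in $[0,\infty]$, since $0\le v_M\le1$. It is finite if $E[\eta/v_M(I)]<\infty$.

Now let $M$ be as stated, let $\Psi(M')<\infty$, and let $Z$ be the random variable in \eqref{eq:vi}. Then $\Psi(M)-\Psi(M')=E\log Z\le EZ-1\le0$. Equality requires $Z=1$ almost surely.
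\end{proof}

\begin{lemma}\label{lem:tv}
Let $F_{0Y}$ be continuous, and assume (S) and (A). Put $a_{ni}=\eta_i/\{nw(R_i)\}$ and
\[
F_n^\circ=\sum_{i:\eta_i=1}a_{ni}\,\rho_{ni}\otimes\delta_{Y_i}.
\]
With probability one the following holds. Along any subsequence with $d_X(\hat F_n,F_0)\to0$, the total variation of $\hat F_n-F_n^\circ$ on $(0,t]\times\R$ tends to zero for every $t\in\Theta$.
\end{lemma}

\begin{proof}
By (A) and \eqref{eq:ipw}, $E[\eta/w(R)]=F_{0X}(\Theta)$. Work on $\Omega_0$, and assume also that $\Pn[\eta/w(R)]$ converges to this value. It suffices to consider subsequences along which $\hat F_{Xn}$ has a pointwise limit $M$. Then $M=F_{0X}$ $\gamma$-almost everywhere, so $v_{M,\eps}=v_{0,\eps}$.

Define $F_n^\eps$ like $F_n^\circ$, with $v_{0,\eps}(I_i)$ in place of $w(R_i)$. As measures, $F_n^\eps\le F_n^\circ$. By Lemma~\ref{lem:mass}, also $F_n^\eps\le\hat F_n$ for large $n$. Take $s\in\Theta$ with $s\ge t$ and $M(s)=F_{0X}(s)$. The upper limit of the total variation is then at most
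\[
\Big\{F_{0X}(s)-E\frac{\eta\ind{R\le s}}{v_{0,\eps}(I)}\Big\}+E\Big[\frac\eta{w(R)}-\frac\eta{v_{0,\eps}(I)}\Big].
\]
By \eqref{eq:v0}, this tends to zero as $\eps\downarrow0$ and $(0,s]\uparrow\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
By part (ii) we may assume (A). Put $g_\infty=1$ and
\[
\bar F_n(t,y)=\sum_{i:\eta_i=1}a_{ni}\,\rho_{ni}((0,t])\,g_y(I_i).
\]
Condition on $(\mathbf T_j,I_j,\eta_j)_{j\le n}$. By label-invariance the $\rho_{ni}$ are then fixed, and the $\ind{Y_i\le y}$ are independent with means $g_y(I_i)$.

Fix $(t,y)$ and consider $F_n^\circ(t,y)-\bar F_n(t,y)$. The terms with $w(R_i)\ge\eps$ contribute $o(1)$ almost surely, by Hoeffding's inequality and the Borel--Cantelli lemma. The other terms contribute at most $\Pn[\eta\ind{w(R)<\eps}/w(R)]$, whose limit vanishes as $\eps\downarrow0$. So the difference tends to zero almost surely. By Fubini's theorem and Lemma~\ref{lem:tv}, with probability one, along any subsequence with $d_X\to0$,
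\begin{equation}\label{eq:link}
\hat F_n(t,y)-\bar F_n(t,y)\to0\quad\text{for $\gamma$-almost all $t$ and all }y\in\mathbb Q\cup\{\infty\}.
\end{equation}

\emph{Necessity of (B).} Fix an outcome in this event for which also $\Pn[\eta g_y(I)^2/w(R)]$ converges to its mean for all rational $y$. Suppose that $d\to0$ along a subsequence. After thinning the subsequence, $\bar F_n(t,y)\to F_0(t,y)$ for all $y\in\mathbb Q\cup\{\infty\}$ and all $t$ in a set $\Gamma\subset\Theta$ of full $\gamma$-measure.

Let $\Gamma_0$ be a countable dense subset of $\Gamma$ that contains the atoms of $\gamma$. Let $\mathcal G$ be the $\sigma$-field on $\Theta$ generated by the intervals $(0,s]$, $s\in\Gamma_0$, whose union is $\Theta$. Now $\gamma$-almost every $t$ is either an atom of $\gamma$ or a limit from the right of points of $\Gamma_0$. Hence $\nu$-almost every bounded cell belongs to $\mathcal G$.

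Fix a rational $y$. Let $\phi$ be the $\mathcal G$-measurable function with $\int_B\phi\,dF_{0X}=F_0(B\times(-\infty,y])$ for all $B\in\mathcal G$. If $\psi$ is a finite linear combination of the indicators $1_{(0,s]}$, $s\in\Gamma_0$, then so is $\psi^2$. Using $2\psi g-\psi^2\le g^2$, we obtain
\[
\int_\Theta(2\psi\phi-\psi^2)\,dF_{0X}=\lim\sum_{i:\eta_i=1}a_{ni}\int\{2\psi g_y(I_i)-\psi^2\}\,d\rho_{ni}\le E\frac{\eta g_y(I)^2}{w(R)}.
\]
Such $\psi$ are dense in $L_2(\Theta,\mathcal G,F_{0X})$, so $\int_\Theta\phi^2dF_{0X}$ obeys the same bound. On $\{\eta=1\}$ we have $E[\phi(X)\mid I,\eta]=g_y(I)$. Therefore, by (A) and \eqref{eq:ipw},
\[
E\frac{\eta\{\phi(X)-g_y(I)\}^2}{w(R)}=\int_\Theta\phi^2\,dF_{0X}-E\frac{\eta g_y(I)^2}{w(R)}\le0.
\]
Thus $g_y(I)=\phi(X)$ almost surely on $\{R<\infty\}$, and likewise for $I'$. This is (B) for rational $y$, and right continuity extends it to all $y$.

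\emph{Sufficiency of (B).} Fix a rational $y$. The law of $(I,I')$ is $F_{0X}(J\cap J')\nu(dJ)\nu(dJ')$. Let $t\in\Theta$ and $F_{0X}(t)>0$. By (S), any two cells containing $t$ intersect in a set of positive probability. So (B) makes $g_y$ constant $\nu$-almost everywhere on the bounded cells containing $t$. Call this constant $\phi(t)$. It is the $\nu$-average of $g_y$ over those cells, and hence is measurable in $t$.

It follows that $g_y(I)=\phi(X)$ almost surely on $\{R<\infty\}$. So $F_0(J\times(-\infty,y])=\int_J\phi\,dF_{0X}$ for $\nu$-almost all bounded $J$. Summing over the cells of a schedule, and using (A) and \eqref{eq:ipw}, gives
\[
F_0(t,y)=\int_{(0,t]}\phi\,dF_{0X}=E\frac{\eta\ind{X\le t}g_y(I)}{w(R)}\qquad\text{for $\gamma$-almost all }t.
\]
Take such a $t$ with $F_{0X}(t)>0$. Bounded cells containing $t$ have $g_y=\phi(t)$, so almost surely
\begin{align*}
\bar F_n(t,y)-\phi(t)\bar F_n(t,\infty)&=\Pn\frac{\eta\ind{R<t}\{g_y(I)-\phi(t)\}}{w(R)}\\
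&\to E\frac{\eta\ind{X\le t}\{g_y(I)-\phi(t)\}}{w(R)}=F_0(t,y)-\phi(t)F_{0X}(t).
\end{align*}
If $F_{0X}(t)=0$, we use $0\le\bar F_n(t,y)\le\bar F_n(t,\infty)$ instead. By Fubini's theorem and \eqref{eq:link}, almost surely, for $\gamma$-almost all $t$,
\[
|\hat F_n(t,y)-F_0(t,y)|\le|\hat F_{Xn}(t)-F_{0X}(t)|+o(1).
\]
The left side thus tends to zero in $\gamma$-measure for each rational $y$. Monotonicity in $y$ and continuity of $F_{0Y}$ make the convergence uniform in $y$, so $d\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bins}(i)]
We use the bounded likelihood ratio method of Pfanzagl (1988) and van de Geer (1993), after merging the rarely occupied bins. Put $\delta=\{(N_n+1)/n\}^{1/2}$. We may assume that $\delta\le1$, since otherwise the bounds are trivial.

Let $B_1,\dots,B_D$ be the bins on which $\pi_n>1/n$, and let $B_0$ be the union of all other bins. With $r=P(\eta=1,Y\in B_0)$ we have $N_n=D+nr$. Hence $D+1\le n\delta^2$ and $r\le\delta^2$.

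For a distribution $F$, write $F_c=F(\cdot\times B_c)$. Reduce each observation to $(I,1,c)$ if $\eta=1$ and $Y\in B_c$, and to $(I,0)$ if $\eta=0$. Let $\lambda$ be the product of $\nu_1$ and counting measure on the first part of this sample space, and $\nu_0$ on the second. Under $F$, the reduced observation has $\lambda$-density
\[
f_F(J,1,c)=F_c(J),\qquad f_F(J,0)=F_X(J).
\]
Write $f_0=f_{F_0}$ and $\psi_F=2f_F/(f_F+f_0)$. Direct calculation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:chi}
\begin{gathered}
\chi(F):=1-P\psi_F=\frac12\int\frac{(f_F-f_0)^2}{f_F+f_0}\,d\lambda,\\
P(\psi_F-1)^2\le2\chi(F),\qquad \|f_F-f_0\|_1^2\le4\chi(F).
\end{gathered}
\end{equation}

\emph{Step 1: upper envelopes.} We construct a set $\mathcal U$ of at most $\exp\{C_1(D+1)/\delta\}$ functions, where $C_1=C_0+\log4$, such that each $F$ has a $u\in\mathcal U$ with
\begin{equation}\label{eq:env}
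f_F\le u,\qquad\int(u-f_F)\,d\lambda\le4\kappa\delta.
\end{equation}
Round $F_c(\infty)$ up to a positive multiple $s_c$ of $1/(D+1)$. Then $\sum_cs_c\le2$, so there are at most $4^{D+1}$ possible vectors $(s_c)$. Enclose the function $t\mapsto F_c(t)/s_c$ in one of $\exp(C_0/\delta)$ brackets $[l_c,u_c]$ of $L_1(\gamma/\kappa)$-size $\delta$, and set $l_c(0)=0$. For bounded $J=(a,b]$ define
\[
u(J,1,c)=s_c\{u_c(b)-l_c(a)\},\qquad u(J,0)=\sum_cu(J,1,c).
\]
For $J=(a,\infty)$ define $u(J,0)=1-\sum_cs_cl_c(a)$. Each observation time is an endpoint of two cells. So the integral in \eqref{eq:env} is at most $2\sum_cs_c\int(u_c-l_c)\,d\gamma\le4\kappa\delta$.

\emph{Step 2: a basic inequality.} Integrating \eqref{eq:opt} against $F_0$ gives $\Pn[F_0(A)/\tilde F_n(A)]\le1$. By convexity of $z\mapsto2/(1+z)$,
\[
\Pn\frac{2\tilde F_n(A)}{\tilde F_n(A)+F_0(A)}\ge1.
\]
For $u\in\mathcal U$, let $\psi_u^*=2$ on $\{\eta=1,c=0\}$ and $\psi_u^*=2u/(u+f_0)$ elsewhere. Off the set $\{\eta=1,c=0\}$ we have $F(A)=f_F$. Hence the envelope $u$ of any repaired MLE satisfies $\Pn\psi_u^*\ge1$.

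\emph{Step 3: an exponential bound.} Let $F$ and $u$ satisfy \eqref{eq:env}. Then $\psi_u^*\ge\psi_F$, and
\[
P(\psi_u^*-\psi_F)\le2\int(u-f_F)\,d\lambda+2r\le\beta:=(8\kappa+2)\delta.
\]
By \eqref{eq:chi}, the variable $Z=\psi_u^*-1\in[-1,1]$ has $PZ\le\beta-\chi(F)$ and $PZ^2\le2\chi(F)+2\beta$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we get $Pe^{Z/4}\le1-\{\chi(F)-3\beta\}/8$. Markov's inequality gives
\[
P(\Pn\psi_u^*\ge1)\le\exp[-n\{\chi(F)-3\beta\}/8].
\]
Sum this over the envelopes of all $F$ with $\chi(F)\ge3\beta+16C_1\delta$. The sum is at most
\[
\exp(C_1n\delta-2C_1n\delta)\le\exp(-C_1\sqrt n).
\]
By Step 2, the Borel--Cantelli lemma and \eqref{eq:chi}, almost surely, for all large $n$, every repaired MLE satisfies $\|f_{\tilde F_n}-f_0\|_1\le C_2\delta^{1/2}$. Here $C_2$ depends only on $\kappa$.

\emph{Step 4: distribution functions.} Let $e(t)=\sum_c|F_c(t)-(F_0)_c(t)|$. Summing over the bounded cells of a schedule gives
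\[
d_X(F,F_0)\le E\max_{j\le K}e(T_j)\le\|f_F-f_0\|_1/q.
\]
The set $(-\infty,y]$ consists of some of the bins $B_1,\dots,B_D$, a proper part of at most one of them, and a subset of $B_0$. For $S\subset B_c$, the masses that $F$ and $F_0$ give to $(0,t]\times S$ differ by at most $(F_0)_c(t)+|F_c(t)-(F_0)_c(t)|$. Therefore
\[
\sup_y|F(t,y)-F_0(t,y)|\le e(t)+F_0((0,t]\times B_0)+\omega_n.
\]
Since $EF_0((0,T_K]\times B_0)=r/q\le\delta^2/q$, both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bins}(ii)]
Let $\zeta_{ni}$ indicate that $\eta_i=1$ and that no other recorded mark among the first $n$ observations lies in $B_n(Y_i)$. Put
\[
S_{n,\eps}=\frac1n\sum_{i=1}^n\frac{\zeta_{ni}}{v_{0,\eps}(I_i)},\qquad\text{so that}\qquad
ES_{n,\eps}=E\frac{\eta\{1-\pi_n(Y)\}^{n-1}}{v_{0,\eps}(I)}.
\]
Changing one observation affects at most three terms, so it changes $S_{n,\eps}$ by at most $3/(n\eps)$. By the bounded differences inequality and the Borel--Cantelli lemma, $S_{n,\eps}-ES_{n,\eps}\to0$ almost surely for all $\eps$.

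Fix an outcome in $\Omega_0$ with this property. Suppose that $d_X(\tilde F_n,F_0)\to0$ along a subsequence on which $N_n/n\ge2c>0$. After thinning, $\tilde F_{Xn}$ converges pointwise to some $M$ that equals $F_{0X}$ $\gamma$-almost everywhere. Thus $v_{M,\eps}=v_{0,\eps}$. The sets $A_i$ with $\zeta_{ni}=1$ are disjoint, so Lemma~\ref{lem:mass} gives $S_{n,\eps}\le1$ for large $n$.

Let $\Xi_\eps(x)=E[\eta/v_{0,\eps}(I)\mid X=x]$. Since $(\mathbf T,\xi)$ is independent of $(X,Y)$, and $(1-b/n)^{n-1}\to e^{-b}$, we conclude that along the subsequence
\begin{equation}\label{eq:last}
\limsup E\big[\ind{n\pi_n(Y)\le b}\,\Xi_\eps(X)\big]\le e^b\qquad\text{for all $b>0$ and all }\eps.
\end{equation}
By \eqref{eq:v0}, $\Xi_\eps(X)\uparrow\Xi(X)$ almost surely as $\eps\downarrow0$.

Under (b), there is a $b$ with $n\pi_n\le b$ everywhere along the subsequence. Then \eqref{eq:last} gives $E\,\Xi(X)\le e^b$, a contradiction.

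Under (a), take $b=1/c$. From $N_n/n\le P\{\eta=1,\ n\pi_n(Y)\le b\}+1/b$ we get
\[
P\{X\in\Theta,\ n\pi_n(Y)\le b\}\ge c.
\]
Choose $\eps$ so small that $P\{X\in\Theta,\ \Xi_\eps(X)<4e^b/c\}\le c/2$. The expectation in \eqref{eq:last} is then at least $2e^b$, which is again a contradiction.
\end{proof}

\end{document}
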